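\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}\,}
\def\End{\mathrm{End}}
\def\Re{\mathrm{Re}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Heat Kernel on Bundles with Parallel Curvature\\ as a Sharp Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dirac operators on $\RR^n$ coupled to a periodic Yang--Mills field
of arbitrary strength with a prescribed Abelian mean $B$. We prove that the heat
trace per unit volume is at least its value for the constant field $B$ whenever
$t|B|\le\varepsilon_n$, with equality only for the constant field. The number
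$\varepsilon_n$ depends on nothing but the dimension. It follows that, if the mean
field is small compared with the square of the mass, the regularized
Heisenberg--Euler action is the exact global extremum of the one-loop effective
action over all such fields. The proof combines the Chern character of the family of
momentum shifts with a second-order estimate for imaginary-time correlation
functions. For $n=2$ the restriction on $t$ is not needed. For $n\ge3$ we have not been
able to remove it.
\end{abstract}

%=========================================================
\section{Introduction}

Closed formulas for the heat kernel are rare, and most of them
assume that all curvatures are parallel. The oldest is the
formula for a constant electromagnetic field, which gives the Heisenberg--Euler
effective action \cite{he,schwinger,dunne}. Avramidi extended it to
non-Abelian fields \cite{avramidi93} and then to homogeneous bundles over
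symmetric spaces \cite{avramidi07}. Exact formulas for spaces of non-compact type were
proved by Bismut \cite{bismut}.

In applications these formulas serve as the leading term of an expansion in derivatives of
the field. This use has been justified for slowly varying magnetic fields
\cite{gls}. It says nothing about strong or rapidly oscillating fields, although a
functional integral runs over these too. One would therefore like to know whether the
parallel formula bounds the heat trace of \emph{every} field with the same mean.

The closest earlier results compare a field with the zero field. Hogreve, Schrader and Seiler
\cite{hss} conjectured that a magnetic field always increases the heat trace of the
Pauli operator. Avron and Simon \cite{as} showed that this fails in the presence of
a scalar potential. A corresponding inequality for lattice fermion determinants was
proved in \cite{bfs}, and Fry \cite{fry1,fry2} used it to bound continuum
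determinants. Vafa and Witten \cite{vw} used index theory to bound the
Dirac eigenvalues uniformly in the gauge field, with constants that are not sharp. We do not
know of an earlier sharp bound for the heat trace at non-zero mean field in dimension $n\ge3$.

We prove such a bound on Euclidean space, the flat factor of a symmetric space, which is where the
Abelian field $B$ of \cite{avramidi07} lives. Let $\pm iB_j$ be the eigenvalues of $B$ and
$|B|=\sum_j|B_j|$. For every periodic $U(r)$ perturbation of $B$, the heat trace per unit volume
of the squared Dirac operator satisfies
\be
Z(t)\ \ge\ 2^{[n/2]}\,r\,(4\pi t)^{-n/2}\prod_j tB_j\coth(tB_j)
\qquad\mbox{if } t|B|\le\varepsilon_n
\label{main}
\ee
(Theorem \ref{thm:heat}). For one fixed field and $t\to0$ this can be read off from the second heat
invariant. The content of (\ref{main}) is that the range of $t$ does not depend on the size of the
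perturbation, its derivatives, its period or the rank. We also deduce an inequality for the full proper-time
integral (Theorem \ref{thm:action}).

The case $B=0$, which is the inequality of \cite{hss} without a potential, needs only a Chern
character identity and the H\"older inequality. For $B\neq0$ the H\"older
inequality is no longer saturated by the constant field, and the main work lies there.
We combine all components of the Chern character into one functional that is tangent to the heat trace at the
constant field, and we control the remainder by the deficit in the H\"older inequality. The
superconnection formalism and the H\"older estimate of its terms are standard
\cite{quillen,gs,bgv}. The use of a tangent line to $z\coth z$ is modelled on the correlation
inequalities of \cite{roepstorff,dls}.

The result falls short of what we expect in two respects. It does not cover all $t$ when $n\ge3$
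and $B\ne0$, and it does not cover curved symmetric spaces.

%=========================================================
\section{Geometry of Periodic Gauge Fields}

\subsection{Twisted Spinor Bundles}

We assume that $n=2m$ is even. Odd dimensions are reduced to this case in Section \ref{sec:heat}.
Let $\gamma_1,\dots,\gamma_n$ be Hermitian Dirac matrices acting on $S=\CC^{2^m}$, with
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. We put
\be
\Gamma_j=-i\gamma_{2j-1}\gamma_{2j},\qquad \Gamma=\Gamma_1\cdots\Gamma_m .
\ee
The $\Gamma_j$ are commuting Hermitian involutions. An operator is even if it commutes with $\Gamma$ and odd
if it anticommutes with $\Gamma$. Let ${\cal U}$ be the finite group of unitary matrices generated by $i$ and the
$\gamma_a$.

Let $B$ be a constant real $2$-form. After a rotation its only components are
$B_{2j-1,2j}=-B_{2j,2j-1}=B_j$. Let $\bar A$ be a linear potential for $B$ and
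$\Pi_a=-i\partial_a-\bar A_a$, so that $[\Pi_a,\Pi_b]=iB_{ab}$. On
$L^2(\RR^n;S\otimes\CC^r)$ we consider the self-adjoint operators
\be
D_0=\gamma^a\Pi_a,\qquad D=D_0+V .
\ee
Here $V$ is a smooth, odd, Hermitian matrix function, periodic with respect to some lattice.

The main case is that of a \emph{gauge field}, $V=-\gamma^a{\cal A}_a$, with periodic Hermitian
$r\times r$ matrices ${\cal A}_a$. Then
\be
D^2=\sum_a(\Pi_a-{\cal A}_a)^2+\frac i2\gamma^a\gamma^b{\cal F}_{ab},
\label{lich}
\ee
where ${\cal F}_{ab}=B_{ab}+\partial_a{\cal A}_b-\partial_b{\cal A}_a-i[{\cal A}_a,{\cal A}_b]$.
The mean of $r^{-1}\tr{\cal F}$ is $B$. For $r=1$ every smooth periodic closed $2$-form with mean $B$ arises in this way.

\subsection{Trace per Unit Volume}

Let ${\cal M}$ be the von Neumann algebra of operators that commute with the magnetic translations by lattice
vectors. It has the form $\End(S)\otimes{\cal N}$, and $D$ is affiliated with it. If $Q$ is a period cell, then
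\be
\tau(T)=|Q|^{-1}\Tr(1_QT1_Q)
\ee
is a faithful normal semifinite trace on ${\cal M}$. The heat trace per unit volume is
\be
Z(t)=\tau(e^{-tD^2})=\frac1{|Q|}\int_Q dx\;\tr e^{-tD^2}(x,x)<\infty .
\ee
We write $\|T\|_p=\tau(|T|^p)^{1/p}$. These norms obey the H\"older inequality \cite{fk}. In particular, if
$\rho\geq0$, the $U_k$ are unitary, $s_k\ge0$ and $\sum s_k=1/p$, then
\be
\|\rho^{s_0}U_0\,\rho^{s_1}U_1\cdots\rho^{s_N}U_N\|_p\le\tau(\rho)^{1/p}.
\label{holder}
\ee

\subsection{Parallel Curvature}

For $z\in\CC^m$ let
\be
X(z)=\sum_j z_j\Gamma_j,\qquad |z|=\sum_j|z_j| .
\ee
If $z_j=tB_j$, then $tD_0^2=t\Pi^2-X(z)$. The heat kernel diagonal of the scalar operator $\Pi^2$ is
$(4\pi t)^{-m}\prod_j z_j/\sinh z_j$ \cite{schwinger,avramidi07}. Hence
\be
Z_0(t)=\tau(e^{-tD_0^2})=2^m r(4\pi t)^{-m}\prod_j z_j\coth z_j .
\ee

Let $\eta^1,\dots,\eta^n$ be Grassmann variables that anticommute with odd operators and commute with even ones.
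We write $\eta\gamma=\eta^a\gamma_a$ and $\omega_j=-i\eta^{2j-1}\eta^{2j}$. Traces are taken after moving the
$\eta^a$ to the left. Then $\tau(\Gamma\,\cdot\,)$ vanishes on supercommutators.

For a scalar $z$ we define
\be
\alpha(z)=\frac{z^2}{\sinh^2z},\qquad \beta(z)=\coth z-\frac z{\sinh^2z},
\ee
so that $y\mapsto\alpha(z)+\beta(z)y$ is the tangent to $y\coth y$ at $y=z$. Both functions are holomorphic for
$|z|<\pi$ and bounded on $\RR$, and $\alpha(0)=1$, $\beta(0)=0$. Let $\ell_z$ be the linear functional on
the Grassmann algebra given by
\be
\ell_z\Big(\prod_{j\in I}\omega_j\Big)=\prod_{j\in I}\alpha(z_j)\prod_{j\notin I}\beta(z_j),
\qquad I\subset\{1,\dots,m\},
\ee
and equal to zero on all other monomials.

\begin{proposition}\label{prop:tangent}
The following identity holds in $\End(S)$:
\be
\ell_z\left(\Gamma e^{X(z)-\eta\gamma}\right)=e^{X(z)} .
\label{tangent}
\ee
\end{proposition}

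\proof
The elements $Y_j=z_j\Gamma_j-\eta^{2j-1}\gamma_{2j-1}-\eta^{2j}\gamma_{2j}$ commute with each other, and
$\Gamma_j$ commutes with $Y_k$ for $k\neq j$. Both sides therefore factorize, and we may take $m=1$. Then
$Y^2=z^2+2\omega\Gamma$. Separating the even and odd powers of $Y$ gives, up to terms linear in $\eta$,
\be
e^Y=\cosh z+\Gamma\sinh z+\omega\left[\Gamma\frac{\sinh z}z+\frac d{dz}\frac{\sinh z}z\right].
\ee
Thus
\be
\ell_z(\Gamma e^Y)=\beta\sinh z+\alpha\frac{\sinh z}z
+\Gamma\left[\beta\cosh z+\alpha\frac d{dz}\frac{\sinh z}z\right].
\ee
By the definitions of $\alpha$ and $\beta$ this equals $\cosh z+\Gamma\sinh z$.
\qed

\subsection{Chern Character}

If $H$ is even and $Y$ is a bounded element with Grassmann coefficients, we define $e^{-H+Y}$ by the Duhamel series
\be
e^{-H+Y}=\sum_{N\ge0}\int_{\Sigma_N}ds\;e^{-s_0H}Ye^{-s_1H}\cdots Ye^{-s_NH}.
\label{duhamel}
\ee
Here $\Sigma_N=\{s_k\ge0,\ \sum s_k=1\}$ has volume $1/N!$. If $\tau(e^{-H})<\infty$, the series converges in
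$\|\cdot\|_1$ by the H\"older inequality.

\begin{proposition}\label{prop:chern}
The form $\tau(\Gamma e^{-tD^2-\eta\gamma})$ does not depend on $V$. For $z_j=tB_j$,
\be
\ell_z\,\tau\left(\Gamma e^{-tD^2-\eta\gamma}\right)=Z_0(t).
\label{chern}
\ee
\end{proposition}

\proof
For $k\in\RR^n$ put $D_u(k)=D_0+uV+\gamma^ak_a$. Identify $\eta^a$ with $\sqrt t\,dk_a$, and let
${\mathbb A}=d_k+\sqrt t\,D_u(k)$. Then ${\mathbb A}^2=tD_u(k)^2+\eta\gamma$ and
$\partial_u{\mathbb A}^2=\sqrt t\,[{\mathbb A},V]$. Since ${\mathbb A}$ commutes with $e^{-{\mathbb A}^2}$,
\be
\partial_u\tau(\Gamma e^{-{\mathbb A}^2})
=-\sqrt t\,\tau\big(\Gamma[{\mathbb A},Ve^{-{\mathbb A}^2}]\big)
=-\sqrt t\,d_k\,\tau\big(\Gamma Ve^{-{\mathbb A}^2}\big).
\label{trans}
\ee
This is the usual transgression formula. The unbounded factors are handled as in \cite{gs}: for $H=tD_u(k)^2$ one has
$\|D_u(k)e^{-sH}\|_{1/s}\le(st)^{-1/2}\tau(e^{-H/2})^s$, which is integrable in $s$.

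Conjugation by $e^{ik\cdot x}$ is an automorphism of ${\cal M}$ that preserves $\tau$. It fixes $V$ and the
$\gamma_a$, and it takes $D_u(0)$ to $D_u(k)$. So the form $\tau(\Gamma Ve^{-{\mathbb A}^2})$ has constant coefficients, and
(\ref{trans}) vanishes. For $V=0$ we have $e^{-tD^2-\eta\gamma}=e^{-t\Pi^2}e^{X(z)-\eta\gamma}$, and
(\ref{chern}) follows from (\ref{tangent}).
\qed

%=========================================================
\section{Heat Semigroup}

In this section ${\cal M}=\End(S)\otimes{\cal N}$, where ${\cal N}$ is any von Neumann algebra with a faithful
normal semifinite trace. Let $H$ be an even self-adjoint operator affiliated with ${\cal M}$ and bounded
below, and assume that $\rho=e^{-H}$ has finite trace. We put
\be
\xi=\rho^{1/2},\qquad \delta=\max_{U\in{\cal U}}\|U\xi-\xi U\|_2 .
\ee
Thus $\delta$ measures the failure of $H$ to commute with the Dirac matrices. Up to a factor, $\delta^2$ is a
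Wigner--Yanase skew information \cite{wy}. Our goal is to estimate
\be
G(z)=\tau\left(e^{-H+X(z)}\right)-\ell_z\,\tau\left(\Gamma e^{-H+X(z)-\eta\gamma}\right)
\label{G}
\ee
in terms of $\delta^2$. Positive constants $c$ and $C$ depend at most on $n$.

\subsection{Left and Right Multiplication}

Let $\xi'$ be a unitary conjugate of $\xi$. For a finite sum $\kappa(p,q)=\sum f_i(p)g_i(q)$, with $f_i$ and $g_i$ bounded on
the spectrum of $\xi$, we write
\be
\kappa[T]=\sum f_i(\xi)\,T\,g_i(\xi'),\qquad \partial T=\xi T-T\xi' .
\ee

\begin{proposition}\label{prop:calc}
Let $T,T'\in{\cal M}$. Suppose that $\|\kappa[T]\|_2$ is finite in (a), and that $\|\kappa[T]\|_1$ is finite in (b) and (c).
\begin{enumerate}
\item[(a)] If $|\kappa|\le K|p-q|$, then $\|\kappa[T]\|_2\le K\|\partial T\|_2$.
\item[(b)] If $|\kappa|\le K(p-q)^2$, then $|\tau(T'^*\kappa[T])|\le K\|\partial T\|_2\|\partial T'\|_2$.
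\item[(c)] If $\kappa\ge K(p-q)^2$, then $\tau(T^*\kappa[T])\ge K\|\partial T\|_2^2$.
\end{enumerate}
\end{proposition}

\proof
Left multiplication $L$ by $\xi$ and right multiplication $R$ by $\xi'$ are commuting self-adjoint operators on the
Hilbert space $L^2({\cal M},\tau)$. If $T$ and $T'$ lie in this space, then $\kappa[T]=\kappa(L,R)T$ and
$\partial T=(L-R)T$, and the claims follow from the spectral theorem. In general let $e$ and $e'$ be the spectral
projections of $\xi$ and $\xi'$ for $[\epsilon,\infty)$. They have finite trace. Apply the previous case to $eTe'$ and
$eT'e'$, and let $\epsilon\to0$. Since $\xi$ and $\xi'$ are injective, $eYe'\to Y$ in $\|\cdot\|_p$ whenever
$\|Y\|_p<\infty$, $p=1,2$.
\qed

We will use two elementary bounds, valid for $p,q>0$ and $y\in\RR$:
\begin{align}
\max(p,q)\,\big|(q/p)^{2iy}-1\big|&\le4(1+|y|)\,|p-q| ,
\label{el1}\\
\big|p^2(q/p)^{2iy}-(1-iy)p^2-iyq^2\big|&\le C(1+|y|)^2(p-q)^2 .
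\label{el2}
\end{align}
For $1/2\le q/p\le2$ they follow from Taylor's formula at $q=p$. Otherwise they follow from $\max(p,q)\le2|p-q|$.

\subsection{Linearization of Correlation Functions}

Let $U_0,\dots,U_N\in{\cal U}$ and $s\in\Sigma_N$. We define
\be
J(s)=\tau(\rho^{s_0}U_0\,\rho^{s_1}U_1\cdots\rho^{s_N}U_N),\qquad
\Lambda(s)=\sum_{k=0}^Ns_k\,\tau(\rho W_k),
\ee
where $W_k=U_k\cdots U_NU_0\cdots U_{k-1}$. The function $\Lambda$ is linear in $\rho$.

\begin{proposition}\label{prop:lin}
For all $s\in\Sigma_N$,
\be
|J(s)-\Lambda(s)|\le C(N+1)^2\delta^2 .
\label{lin}
\ee
\end{proposition}

\proof
The function $J$ extends to the closed tube $\{\Re s_k\ge0,\ \sum s_k=1\}$. There it is continuous, bounded by
$\tau(\rho)$, and holomorphic over the relative interior of each face of $\Sigma_N$ \cite{araki}. We first prove that
\be
|J(s)-\Lambda(s)|\le C(N+1)^2(1+\|y\|)^2\delta^2,\qquad y=\mathrm{Im}\,s,
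\label{vertex}
\ee
when $\Re s$ is a vertex of $\Sigma_N$. Here $\|y\|$ is the Euclidean norm.

By cyclic symmetry we may assume that $s_k=iy_k$ for $k\ge1$. Then $s_0=1-iY_1$, where $Y_k=y_k+\dots+y_N$ and
$Y_{N+1}=0$. Put $W=W_0$, and let $\rho_k=\xi_k^2$ be the conjugate of $\rho$ by $U_0\cdots U_{k-1}$. Then
$\|\xi_k-\xi\|_2\le\delta$ and $\tau(\rho W_k)=\tau(\rho_kW)$. We introduce the unitaries
\be
v_k=\rho^{-iy_k}\rho_k^{iy_k},\qquad u_k=\rho^{-iY_{k+1}}v_k\,\rho^{iY_{k+1}} .
\ee
The product $u_1\cdots u_N$ telescopes, and we obtain
\be
J=\tau(\xi\,u_1\cdots u_NW\xi),\qquad
\Lambda=\tau(\rho W)+\sum_{k\ge1}iy_k\,\tau\big((\rho_k-\rho)W\big).
\ee

Proposition \ref{prop:calc}(a), with $T=1$ and $\xi'=\xi_k$, together with (\ref{el1}), bounds both
$\|\xi(v_k-1)\|_2$ and $\|(v_k-1)\xi_k\|_2$ by $4(1+|y_k|)\delta$. The powers of $\rho$ commute with $\xi$, and
$\|W\xi-\xi W\|_2\le\delta$. Therefore
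\be
\|\xi(u_k-1)\|_2+\|(u_k-1)W\xi\|_2\le C(1+|y_k|)\delta .
\label{small}
\ee
Now we expand
\be
u_1\cdots u_N=1+\sum_k(u_k-1)+\sum_{k<l}(u_k-1)u_{k+1}\cdots u_{l-1}(u_l-1).
\ee
By (\ref{small}) and the Schwarz inequality, each term of the double sum contributes at most
$C(1+|y_k|)(1+|y_l|)\delta^2$ to $J$.

A term of the single sum contributes $\tau(\xi(v_k-1)W'\xi)$, where
$W'=\rho^{iY_{k+1}}W\rho^{-iY_{k+1}}$. By Proposition \ref{prop:calc}(a), with $T=W$ and $\xi'=\xi$,
\be
\|(W'-W)\xi\|_2\le4(1+|Y_{k+1}|)\delta .
\ee
So we may replace $W'$ by $W$, with an error of at most $C(1+|y_k|)(1+|Y_{k+1}|)\delta^2$. After subtracting the $k$-th term of
$\Lambda$ we are left with
\be
\tau\Big(\big[\rho^{1-iy_k}\rho_k^{iy_k}-(1-iy_k)\rho-iy_k\rho_k\big]W\Big).
\ee
We apply Proposition \ref{prop:calc}(b) and (\ref{el2}) with $T=1$, $T'=W^*$ and $\xi'=\xi_k$. Since
$\|\xi W^*-W^*\xi_k\|_2\le2\delta$, this trace is at most $C(1+|y_k|)^2\delta^2$ in absolute value. The sum of all the errors is at most
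$C(N+\sum_k|y_k|)^2\delta^2$, which proves (\ref{vertex}).

Finally, fix $s^*\in\Sigma_N$ and consider the bounded function
\be
F(s)=\big(J(s)-\Lambda(s)\big)\exp\sum_k(s_k-s_k^*)^2
\ee
on the tube. By the three lines theorem, applied along segments of $\Sigma_N$, the supremum of $|F|$ over $y$ is
largest when $\Re s$ is a vertex. There the exponential has modulus at most $e^{2-\|y\|^2}$. Thus (\ref{vertex}) gives
$|F(s^*)|\le C(N+1)^2\delta^2$.
\qed

\subsection{Stability of the H\"older Inequality}

\begin{proposition}\label{prop:stab}
We have $\Re G(0)\ge c\,\delta^2$.
\end{proposition}

\proof
The functional $\ell_0$ selects the coefficient of $\omega_1\cdots\omega_m$. By (\ref{duhamel}),
$\ell_0\tau(\Gamma e^{-H-\eta\gamma})$ is therefore the average, over all permutations $\pi$ and over the normalized measure on
$\Sigma_n$, of a unimodular constant times
\be
J_\pi(s)=\tau\big(\Gamma\rho^{s_0}\gamma_{\pi(1)}\rho^{s_1}\cdots\gamma_{\pi(n)}\rho^{s_n}\big).
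\ee
By (\ref{holder}), $|J_\pi(s)|\le\tau(\rho)$ everywhere.

We improve this bound on the set where $1/8\le s_0\le1/4$ and $s_1\ge1/2$, which has positive measure. Let $a=\pi(1)$.
On this set $J_\pi=\tau(T_1T_2)$, where $T_1=\Gamma\rho^{s_0}\gamma_a\rho^{1/2-s_0}$ and
$\|T_2\|_2^2\le\tau(\rho)$ by (\ref{holder}). With $\theta=2s_0\in[1/4,1/2]$ and $\xi'=\xi$ we have
\be
\tau(\rho)-\|T_1\|_2^2=\tau(\gamma_a\,\kappa[\gamma_a]),\qquad
\kappa=\tfrac12(p^{2\theta}-q^{2\theta})(p^{2-2\theta}-q^{2-2\theta}).
\ee
For $0\le\lambda\le1$ one has $1-\lambda^{2\theta}\ge2\theta(1-\lambda)$ and $1-\lambda^{2-2\theta}\ge1-\lambda$. Hence
$\kappa\ge(p-q)^2/4$. Since $|J_\pi|\le(\|T_1\|_2^2+\|T_2\|_2^2)/2$, Proposition \ref{prop:calc}(c) gives
\be
\tau(\rho)-|J_\pi(s)|\ge\tfrac18\|\gamma_a\xi-\xi\gamma_a\|_2^2 .
\ee
It remains to average over $\pi$ and $s$, and to note that $\delta\le\sum_a\|\gamma_a\xi-\xi\gamma_a\|_2$.
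\qed

\subsection{Trace Inequality}

\begin{theorem}\label{thm:abstract}
There are positive constants $\varepsilon_n,c,C$, depending only on $n$, such that for all $z\in\RR^m$
\be
|G(z)|\le Ce^{2|z|}\delta^2,
\label{upper}
\ee
and
\be
\Re G(z)\ge c\,\delta^2\qquad\mbox{if }|z|\le\varepsilon_n .
\label{lower}
\ee
\end{theorem}

\proof
Let $z$ be real, or complex with $|z|\le1$. In both cases the coefficients of $\ell_z$ are bounded by $C$. We expand both
terms of (\ref{G}) by (\ref{duhamel}). The terms of order $N$ are integrals over $\Sigma_N$ of functions $J(s)$ with all
$U_k\in{\cal U}$. The absolute values of their coefficients add up to at most $C(|z|+n)^N$.

Replace each $J$ by the corresponding $\Lambda$. The result has the form $\tau(\rho E(z))$, where
$E(z)\in\End(S)$ depends neither on $H$ nor on ${\cal N}$. The matrix $E(z)$ is even, because $\ell_z$ vanishes in odd degrees.
By Proposition \ref{prop:lin},
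\be
\big|G(z)-\tau(\rho E(z))\big|\le C\delta^2\sum_N\frac{(N+1)^2(|z|+n)^N}{N!}\le Ce^{2|z|}\delta^2 .
\label{rem}
\ee

We claim that $E(z)=0$. Take ${\cal N}=\CC$ and $H=\lambda K$, where $K$ is an even Hermitian matrix and
$\lambda\to0$. Then $\delta=O(\lambda)$. By the cyclicity of the trace and of the supertrace,
\be
G(z)=\tr\Big[(1-\lambda K)\Big(e^{X(z)}-\ell_z\big(\Gamma e^{X(z)-\eta\gamma}\big)\Big)\Big]+O(\lambda^2).
\ee
This is $O(\lambda^2)$ by Proposition \ref{prop:tangent}. Now (\ref{rem}) shows that
$\tr(e^{-\lambda K}E(z))=O(\lambda^2)$. So $\tr(KE(z))=0$ for every even Hermitian $K$, and the claim follows.
This proves (\ref{upper}).

It also shows that the holomorphic function $G$ is bounded by $C\delta^2$ for complex $z$ with $|z|\le1$. By the Schwarz lemma,
\be
|G(z)-G(0)|\le C|z|\,\delta^2 ,\qquad |z|\le1 .
\ee
Together with Proposition \ref{prop:stab}, this gives (\ref{lower}) for a sufficiently small $\varepsilon_n$.
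\qed

%=========================================================
\section{Heat Kernel}

\subsection{Heat Trace}\label{sec:heat}

We now allow $n$ to be odd. In that case $S=\CC^{2^{[n/2]}}$, and $V$ may be any smooth periodic Hermitian matrix function.
In all dimensions
\be
Z_0(t)=2^{[n/2]}r(4\pi t)^{-n/2}\prod_jtB_j\coth(tB_j).
\ee

\begin{theorem}\label{thm:heat}
For every $n\ge2$ there is $\varepsilon_n>0$ such that, for every rank $r$, every period lattice, every constant field $B$ and
every $V$,
\be
Z(t)\ge Z_0(t)\qquad\mbox{whenever } t|B|\le\varepsilon_n .
\ee
For a gauge field, equality at one such $t$ holds if and only if ${\cal F}=B\cdot1$.
\end{theorem}

\proof
Let $n$ be even. Put
\be
P=D^2+\sum_jB_j\Gamma_j,\qquad
\delta(t)=\max_{U\in{\cal U}}\big\|[U,e^{-tP/2}]\big\|_2 .
\ee
We apply Theorem \ref{thm:abstract} with $H=tP$ and $z_j=tB_j$. Then $H-X(z)=tD^2$, and Proposition \ref{prop:chern} gives
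$G(z)=Z(t)-Z_0(t)$. Therefore
\begin{align}
Z(t)-Z_0(t)&\ge c\,\delta(t)^2&&\mbox{if }t|B|\le\varepsilon_n,
\label{zlow}\\
|Z(t)-Z_0(t)|&\le Ce^{2t|B|}\delta(t)^2&&\mbox{for all }t>0 .
\label{zup}
\end{align}
So equality holds if and only if $\delta(t)=0$, that is, if and only if $P$ commutes with all $\gamma_a$. For a gauge field, (\ref{lich}) shows that
$P$ is the sum of an operator that acts trivially on $S$ and the term $\frac i2\gamma^a\gamma^b({\cal F}_{ab}-B_{ab})$. This commutes
with all $\gamma_a$ exactly when ${\cal F}=B\cdot1$.

If $n$ is odd, consider $\tilde D=\sigma_1\otimes D+\sigma_2\otimes(-i\partial_{n+1})$ on $\RR^{n+1}$, where $\sigma_1,\sigma_2$ are
Pauli matrices. This operator belongs to the class treated above, and $\tilde D^2=D^2-\partial_{n+1}^2$. The passage to $\tilde D$ multiplies both
$Z$ and $Z_0$ by $2(4\pi t)^{-1/2}$, so the odd case follows from the even one.
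\qed

\subsection{Effective Action}

The effective action involves all values of $t$. However, (\ref{zlow}) and (\ref{zup}) contain the same quantity
$\delta(t)$, and for a massive field this lets the short times control the long ones.

\begin{theorem}\label{thm:action}
For every $n\ge2$ and $K\ge1$ there is $b=b(n,K)>0$ with the following property. Let $M>0$, and let $w\ge0$ be a
measurable function on $(0,\infty)$ such that
\be
w(u)\ge K^{-1}\ \mbox{ for }1\le u\le2,\qquad w(u)\le Ke^{-u/2}\ \mbox{ for }u\ge1 .
\ee
If $|B|\le bM^2$, then for every rank, every period lattice and every $V$
\be
\int_0^\infty dt\;w(tM^2)\,\big[Z(t)-Z_0(t)\big]\ \ge\ 0 ,
\label{action}
\ee
where the value $+\infty$ is allowed. For a gauge field, equality holds if and only if ${\cal F}=B\cdot1$.
\end{theorem}

\proof
By scaling we may take $M=1$. Let $n$ be even, and assume that $b\le\min(1/12,\varepsilon_n/2)$.

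Since $P\ge-|B|$, the spectrum of $e^{-t'P/2}$ lies in $[0,e^{t'|B|/2}]$. For $t\ge t'$ the function $p^{t/t'}$ has Lipschitz
constant at most $(t/t')e^{t|B|/2}$ on this interval. Proposition \ref{prop:calc}(a) then gives
\be
\delta(t)\le\frac t{t'}\,e^{t|B|/2}\,\delta(t'),\qquad t\ge t' .
\label{compare}
\ee
By (\ref{zlow}), the integrand in (\ref{action}) is non-negative for $t\le\varepsilon_n/b$. By (\ref{zlow}) and (\ref{compare}), the
interval $[1,2]$ contributes at least $cK^{-1}\delta(2)^2$. By (\ref{zup}) and (\ref{compare}), the integral over
$t\ge\varepsilon_n/b$ has absolute value at most
\be
CK\delta(2)^2\int_{\varepsilon_n/b}^\infty dt\;t^2e^{3t|B|-t/2}
\le CK\delta(2)^2\int_{\varepsilon_n/b}^\infty dt\;t^2e^{-t/4}.
\ee
If $b$ is small enough, the left side of (\ref{action}) is thus at least $cK^{-1}\delta(2)^2/2$. The equality case follows
as in Theorem \ref{thm:heat}. For odd $n$ we use $\tilde D$. This multiplies $w$ by a constant times $t^{1/2}$, which does not affect the
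argument.
\qed

For example, take $w(u)=u^{-1}e^{-u}(1-e^{-u\Lambda^2/M^2})^2$ with $\Lambda\ge M$. This is a Pauli--Villars regularization,
and $K$ can be chosen independently of $\Lambda$. The regularized determinants per unit volume then satisfy
\be
\log\det{}_\Lambda(D^2+M^2)\ \le\ \log\det{}_\Lambda(D_0^2+M^2),\qquad |B|\le bM^2 ,
\ee
where both sides are taken relative to the zero field. The right side is given by the regularized Heisenberg--Euler formula. The same conclusion holds for a proper-time
cutoff $t\ge\Lambda^{-2}$. The weights $u^{p-1}e^{-u}$, with $K$ depending on $p$, give the corresponding statements for powers of
the resolvent and for the vacuum energy.

For gauge fields in dimension $n\le3$ the difference of the two logarithms has a finite limit as $\Lambda\to\infty$, and the
inequality persists in the limit. For $n=4$ the statement concerns the regularized action, before the logarithmic charge counterterm is subtracted.

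\subsection{Heat Kernel on $\RR^2$}

In the plane the restriction on $t$ can be removed by an elementary argument in the spirit of
\cite{roepstorff}.

\begin{proposition}
If $n=2$, then $Z(t)\ge Z_0(t)$ for all $t>0$.
\end{proposition}

\proof
Write $e^{-tD^2}=\rho_+\oplus\rho_-$ according to chirality, and identify both summands with elements of ${\cal N}$. Let their traces be
$\mu e^{\pm y}$, so that $Z(t)=2\mu\cosh y$. With $z=tB_1$, the series (\ref{duhamel}) and (\ref{chern}) give
\be
Z_0(t)=2\mu\beta(z)\sinh y+2\alpha(z)\int_0^1ds\;\tau(\rho_+^s\rho_-^{1-s}).
\ee
By the H\"older inequality the integral is at most $\mu\sinh y/y$. The function $y\coth y$ is convex, so
$\alpha(z)+\beta(z)y\le y\coth y$. Hence $Z_0(t)\le2\mu\cosh y$.
\qed

%=========================================================
\section{Conclusion}

The formulas for parallel curvature are usually regarded as approximations, valid for slowly varying fields. We have shown that on
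Euclidean space the spinor formula is also a sharp bound, valid for every periodic perturbation of the constant field and in every dimension. It bounds the heat trace
when $t|B|\le\varepsilon_n$, and it bounds the regularized effective action when $|B|\le bM^2$. The constants could be extracted from the proofs,
but we have made no attempt to optimize them.

We conjecture that $Z(t)\ge Z_0(t)$ for all $t$ in every dimension. By Proposition \ref{prop:chern}, this would follow from the purely operator-theoretic
inequality $\Re G(z)\ge0$ for all real $z$. Our proof of that inequality is a perturbation from $z=0$, and it does not reach large $z$. It also remains open whether the formulas of
\cite{avramidi07} give similar bounds on general curved symmetric spaces, where we have no substitute for the family of momentum shifts.

%=========================================================
\end{document}
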